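\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\sst}{sst}
\DeclareMathOperator{\RC}{RC}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Random permutations and box-ball systems:\\ steady-state time and soliton fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation of size $n$, written in $n$ consecutive boxes, is a state of a box-ball system. After finitely many moves the system separates into solitons. We prove that for a uniformly random permutation this takes $(\kappa+o(1))n$ moves, where $\kappa\approx 0.385$ is given by an explicit integral. The proof computes the steady-state time from the rigged configuration of the Robinson--Schensted recording tableau, and establishes a law of large numbers for that rigged configuration. We also find the fluctuations of the soliton partition, which change type at soliton length $n^{2/5}$. The sums of the first $k,k+1,k+2,\dots$ soliton lengths have asymptotically independent Tracy--Widom laws if and only if $k=o(n^{1/5})$. For $\ell=o(n^{2/5})$, the sum of the first $\ell$ columns is asymptotically Gaussian with an explicit variance.
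\end{abstract}

\section{Introduction}

In a \emph{box-ball system (BBS)}, balls labeled $1,\dots,n$ sit in a row of boxes indexed by $\Z$, with at most one ball in each box. In one \emph{BBS move}, the balls $1,2,\dots,n$ jump in turn, each to the first empty box on its right. This system is due to Takahashi~\cite{Tak93}, following the system with unlabeled balls of Takahashi and Satsuma~\cite{TS90}. A permutation $w\in S_n$ defines the initial state with ball $w_i$ in box $i$. Writing $e$ for an empty box, the permutation $452361$ evolves as follows.
\[
\begin{array}{ll}
t=0 & \texttt{452361eeeeeeeeeeee}\\
t=1 & \texttt{ee45e2136eeeeeeeee}\\
t=2 & \texttt{eeee452ee136eeeeee}\\
t=3 & \texttt{eeeeee425eee136eee}\\
t=4 & \texttt{eeeeeee4e25eeee136}
\end{array}
\]

An \emph{increasing run} is a maximal increasing sequence of balls in consecutive boxes. It is a \emph{soliton} if it survives all later moves, and the system is in \emph{steady state} when all its increasing runs are solitons. The first time at which this happens is the \emph{steady-state time} $\sst(w)$. The lengths of the solitons form the \emph{soliton partition} $\Lambda=(\Lambda_1\ge\Lambda_2\ge\cdots)$. In the example, $\sst(w)=3$ and $\Lambda=(3,2,1)$. We write
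\[
I_k=\Lambda_1+\dots+\Lambda_k\qquad\text{and}\qquad D_\ell=\sum_i\min(\Lambda_i,\ell)
\]
for the number of cells in the first $k$ rows and in the first $\ell$ columns of $\Lambda$.

Drucker, Garcia, Gunawan, Rumbolt, and Silver~\cite{DGGRS23} related these quantities to the Robinson--Schensted (RS) correspondence. Cofie, Fugikawa, Gunawan, Stewart, and Zeng~\cite{CFGSZ26} then showed that both $\sst(w)$ and $\Lambda$ depend only on the RS recording tableau $\Q(w)$. For uniformly random $w$, Lewis, Lyu, Pylyavskyy, and Sen~\cite[Theorem~2.1]{LLPS24} proved that, for fixed $k$ and $\ell$,
\begin{equation}\label{eq:LLPS}
\frac{I_k}{\sqrt n}\to2\sqrt k\qquad\text{and}\qquad\frac{D_\ell}{n}\to\frac{\ell}{\ell+1}\qquad\text{in probability.}
\end{equation}

This paper determines how long a random permutation takes to separate into solitons, and how the lengths of the solitons fluctuate around~\eqref{eq:LLPS}. In the four theorems below, $w$ is uniformly random in $S_n$ and $n\to\infty$.

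\subsection{The typical steady-state time}

Earlier work on $\sst(w)$ concerns special families and the worst case. The paper~\cite{DGGRS23} characterizes the permutations with steady-state time $0$, gives families with times $1$ and $n-3$, and conjectures that $n-3$ is the maximum. Further families are treated in~\cite{CFGSZ26}. Our first theorem gives the steady-state time of almost every permutation. Let $E_2(x)=\int_1^\infty e^{-xt}t^{-2}\,dt$.

\begin{thmIntro}[Theorem~\ref{thm:time}]\label{intro:time}
In probability,
\[
\frac{\sst(w)}{n}\longrightarrow\kappa=\frac13\int_0^\infty\frac{(x-1)\,e^{-2x}}{E_2(x)}\,dx\approx0.385 .
\]
\end{thmIntro}

The constant arises from the last collision between a soliton of length $2$ and a soliton of length $1$. Locating these two solitons leads to a Dirichlet problem for a pair of critical branching processes, which is the source of the exponential integral.

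\subsection{Recording tableaux and rigged configurations}

The bijection of Kerov, Kirillov, and Reshetikhin~\cite{KKR88} encodes a standard tableau by a \emph{rigged configuration}. This is a multiset of \emph{strings}, each with a level, a length, and an integer label called its rigging. Using the tau functions of Kuniba, Sakamoto, and Yamada~\cite{KSY07}, we obtain an exact formula for the steady-state time of every permutation (Theorem~\ref{thm:formula}). It involves all levels of the rigged configuration of $\Q(w)$, so to prove Theorem~\ref{intro:time} we need the following limit law.

\begin{thmIntro}[Theorem~\ref{thm:LLN}]\label{intro:LLN}
Fix $a,j\ge1$. In the rigged configuration of $\Q(w)$, the number of strings of level $a$ and length $j$, divided by $n$, converges in probability to
\[
\frac{2a}{(a+j-1)(a+j)(a+j+1)} .
\]
\end{thmIntro}

The case $a=1$ is the second limit in~\eqref{eq:LLPS}. For independent letters from a fixed finite alphabet, the corresponding limits were found by Kuniba, Lyu, and Okado~\cite{KLO18} and by Kuniba and Lyu~\cite{KL20} using Markov chains of carriers. Our proof uses an exact moment identity instead.

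\subsection{Long solitons and the Tracy--Widom law}

The number $\Lambda_1$ is the length of a longest increasing subsequence of $w$. By the theorem of Baik, Deift, and Johansson~\cite{BDJ99}, it has GUE Tracy--Widom fluctuations. The first several rows of the RS shape fluctuate jointly like the largest eigenvalues of one random matrix~\cite{BOO00,Joh01,Oko00}. The rows of $\Lambda$ obey a different law. Let $\chi_0,\chi_1,\dots$ be independent GUE Tracy--Widom variables, and let $\Rightarrow$ denote convergence in distribution.

\begin{thmIntro}[Theorem~\ref{thm:TW}]\label{intro:TW}
Fix $r\ge2$ and let $k=k(n)$ be positive integers. Then
\[
\left(\frac{I_{k+i}-2\sqrt{(k+i)n}}{((k+i)n)^{1/6}}\right)_{0\le i\le r}\Rightarrow(\chi_0,\dots,\chi_r)
\]
if and only if $k=o(n^{1/5})$.
\end{thmIntro}

In particular, jointly for fixed $k=1,2,\dots$,
\[
\frac{\Lambda_k-2\sqrt n\,(\sqrt k-\sqrt{k-1})}{n^{1/6}}\Rightarrow k^{1/6}\chi_k-(k-1)^{1/6}\chi_{k-1}.
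\]

\subsection{Short solitons and the Gaussian law}

Since $\Lambda_k$ is about $\sqrt{n/k}$, Theorem~\ref{intro:TW} concerns the solitons much longer than $n^{2/5}$. The next theorem concerns those much shorter than $n^{2/5}$.

\begin{thmIntro}[Theorem~\ref{thm:CLT}]\label{intro:CLT}
If $\ell=\ell(n)$ are positive integers with $\ell=o(n^{2/5})$, then
\[
\frac{D_\ell-\frac{\ell}{\ell+1}n}{\sigma_\ell\sqrt n}\Rightarrow\mathcal N(0,1),
\qquad\text{where}\qquad
\sigma_\ell^2=\frac{4^\ell(\ell!)^2}{(\ell+1)\,(2\ell+1)!}-\frac1{(\ell+1)^2}.
\]
\end{thmIntro}

For $\ell=1$ this is the classical central limit theorem for descents, with $\sigma_1^2=1/12$.

We prove Theorems~\ref{intro:TW} and~\ref{intro:CLT} by reading the localized Greene's theorem of~\cite{LLPS24} as last passage percolation on a cylinder. The length $n^{2/5}$ then corresponds to the relaxation scale of periodic growth models. Fluctuations below, at, and above that scale have been studied for other models in~\cite{BL16}, in~\cite{BL18,ACS26}, and in~\cite{DGK23}, respectively. We do not determine the limit law inside the critical window $\ell\asymp n^{2/5}$.

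\medskip
Sections~\ref{sec:review} and~\ref{sec:RC} state the known results that we use. Section~\ref{sec:formula} derives the formula for the steady-state time. Theorem~\ref{intro:LLN} is proved in Section~\ref{sec:LLN} and Theorem~\ref{intro:time} in Section~\ref{sec:time}. Sections~\ref{sec:TW} and~\ref{sec:CLT}, which do not use rigged configurations, prove Theorems~\ref{intro:TW} and~\ref{intro:CLT}. Throughout, $x_+=\max(x,0)$.

\section{Steady states and longest increasing subsequences}\label{sec:review}

\subsection{The carrier and the separation condition}

A BBS move is invertible: to undo it, let the balls jump to the left, largest first. A move can also be computed by a \emph{carrier}~\cite{Fuk04}. Regard $e$ as larger than every ball. The carrier starts with an unlimited supply of $e$'s and visits the boxes from left to right. At a ball $a$, it exchanges $a$ for its smallest element larger than $a$. At an empty box, it deposits its smallest element.

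Let $L=L_1\cdots L_\ell$ and $R=R_1R_2\cdots$ be increasing sequences, with $R$ at least as long as $L$. Let $h(L,R)$ be the least $g\ge0$ such that $R_i<L_{i+g}$ for $1\le i\le\ell-g$. Then $h(L,R)\le\ell$, and every larger $g$ has the same property.

\begin{proposition}[{\cite[Section~5]{DGGRS23}, after~\cite{LLPS24}}]\label{prop:steady}
A configuration is in steady state if and only if its increasing runs weakly increase in length from left to right, and any two neighboring runs $L,R$ are separated by at least $h(L,R)$ empty boxes. In that case a BBS move translates each run by its length.
\end{proposition}

\begin{theorem}[{\cite[Section~4]{CFGSZ26}}]\label{thm:Q}
Permutations with the same recording tableau occupy the same set of boxes at every time and have the same soliton partition.
\end{theorem}

\subsection{Longest increasing subsequences}

The following is the localized version of Greene's theorem.

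\begin{theorem}[{\cite[Lemma~3.5]{LLPS24}; see \cite[Section~2.2]{DGGRS23}}]\label{thm:greene}
The number $I_k$ is the maximum, over all ways to cut $w$ into $k$ consecutive (possibly empty) pieces, of the sum of the lengths of longest increasing subsequences of the pieces.
\end{theorem}

A \emph{chain} is a sequence of points of the plane that increases strictly in both coordinates. For a point set $\Xi$, let $L_\Xi(u,v)$ be the largest size of a chain of $\Xi$ in the open rectangle with lower left corner $u$ and upper right corner $v$.

\begin{theorem}\label{thm:poisson}
Let $\Xi$ be a Poisson process of intensity $N$ in the unit square, and let $N\to\infty$.
\begin{enumerate}
\item \textup{\cite{BDJ99}} We have $N^{-1/6}\bigl(L_\Xi((0,0),(1,1))-2\sqrt N\bigr)\Rightarrow\chi_0$. The law of $\chi_0$ is continuous, has support $\R$, and has finite moments of all orders.
\item \textup{\cite[Theorem~11.1]{BSS14}, \cite[Theorem~1.1 and Section~2]{HS20}} The largest distance from the diagonal of a point of any longest chain, multiplied by $N^{1/6}$, is tight.
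\end{enumerate}
\end{theorem}

By rescaling the axes, both statements apply in any rectangle, with $N$ the expected number of points.

\section{Rigged configurations}\label{sec:RC}

\subsection{The Kerov--Kirillov--Reshetikhin bijection}

A \emph{string} is a triple of integers $(a,j,J)$, with \emph{level} $a\ge1$, \emph{length} $j\ge1$, and \emph{rigging} $J$. Given a finite multiset of strings and an integer $n$, let $m_{a,j}$ be the number of strings of level $a$ and length $j$. For $a,j\ge1$ put
\[
q_{a,j}=\sum_i\min(i,j)\,m_{a,i},\qquad q_{0,j}=n,\qquad q_{a,0}=0,\qquad p_{a,j}=q_{a-1,j}-2q_{a,j}+q_{a+1,j}.
\]
Note that $m_{a,j}=2q_{a,j}-q_{a,j-1}-q_{a,j+1}$. The $p_{a,j}$ are the \emph{vacancy numbers}. The multiset is a \emph{rigged configuration of size $n$} if all $p_{a,j}\ge0$ and every string satisfies $0\le J\le p_{a,j}$. A string is \emph{singular} if $J=p_{a,j}$.

A \emph{lattice word} is a word in the positive integers in which every prefix has at least as many letters $b$ as letters $b+1$, for all $b$. Its rigged configuration is built one letter at a time, starting from the empty one. To append the letter $b$, do the following.
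\begin{enumerate}
\item For $a=b-1,b-2,\dots,1$, select a longest singular string of level $a$ that is no longer than the string selected at level $a+1$. There is no restriction when $a=b-1$. If no string qualifies, select a new string of length $0$.
\item Increase the size by one, lengthen each selected string by one, and reset the riggings of the selected strings so that they are singular.
\end{enumerate}
This is a bijection from lattice words of length $n$ to rigged configurations of size $n$~\cite{KKR88,KSS02}. If the word has content $\lambda$, the strings of level $a$ have total length $\sum_{b>a}\lambda_b$.

We also need the following count, in which $s_\lambda$ is a Schur function.

\begin{theorem}[{\cite[Theorem~2.10]{KSS02}, at $q=1$}]\label{thm:fermionic}
Let $R$ be the rectangle with $d$ rows and $j$ columns, let $\lambda\vdash n$, and let $0\le rdj\le n$. The coefficient of $s_\lambda$ in $s_R^{\,r}s_1^{\,n-rdj}$ is
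\[
\sum_{m'}\prod_{a,i}\binom{m'_{a,i}+p'_{a,i}}{m'_{a,i}},\qquad
p'_{a,i}=q'_{a-1,i}-2q'_{a,i}+q'_{a+1,i}+\delta_{a,d}\,r\min(i,j).
\]
Here $q'$ is computed from $m'$ as above, with $q'_{0,i}=n-rdj$. The sum is over arrays of nonnegative integers $m'$ such that all $p'_{a,i}\ge0$ and $\sum_i i\,m'_{a,i}=\sum_{b>a}\lambda_b-rj(d-a)_+$ for all $a$.
\end{theorem}

\subsection{Tau functions}

A lattice word, placed in boxes $1,2,\dots$ and followed by $1$'s, is a BBS state in the following way. The letter $1$ is an empty box. Larger letters jump before smaller ones, and equal letters jump from left to right. Equal letters never change their relative order, so numbering the balls in the order in which they jump gives a BBS as in the introduction.

For a multiset $S$ of strings, let $S_a$ be its part of level $a$. Let $\#S_a$ be the number of these strings and $|S_a|$ their total length. Write $j_s$ and $J_s$ for the length and rigging of a string $s$. The \emph{charge} of $S$ is
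\[
c(S)=\sum_{a\ge1}\Bigl(\sum_{s,s'\in S_a}\min(j_s,j_{s'})-\sum_{s\in S_a,\ s'\in S_{a+1}}\min(j_s,j_{s'})\Bigr)+\sum_{s\in S}J_s ,
\]
where the first inner sum is over ordered pairs, including $s=s'$.

\begin{theorem}[{\cite{KOSTY06}, \cite[Theorem~2.1 and Sections~3--4]{KSY07}}]\label{thm:tau}
Start a BBS from a lattice word with rigged configuration $\mathcal R$. The soliton lengths are the lengths of the strings of level $1$. Let $\tau(x,t)$ be the number of pairs $(x',t')$ with $x'\le x$ and $t'\ge t$ such that box $x'$ is occupied at time $t'$. Then for all integers $x,t\ge0$,
\[
\tau(x,t)=\max_{S\subseteq\mathcal R}\bigl(x\,\#S_1-t\,|S_1|-c(S)\bigr).
\]
\end{theorem}

\section{The steady-state time from the recording tableau}\label{sec:formula}

In this section $w$ is any permutation in $S_n$, and its recording tableau $Q$ has shape $\lambda$.

\subsection{A formula for the steady-state time}

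\begin{definition}\label{def:phases}
Let $y$ be the lattice word whose $i$-th letter is the row of $Q$ containing $i$. Let $\RC(Q)$ be its rigged configuration. Form $\RC^+(Q)$ by adding one \emph{extra} string $(a,\lambda_a,0)$ for each row $a$ of $Q$.

List the level $1$ strings of $\RC^+(Q)$ as $s_k=(1,\ell_k,J_k)$ for $1\le k\le r$, in increasing order of length, with ties broken by increasing rigging. Define
\[
F_k=\min\bigl\{c(S):S\subseteq\RC^+(Q),\ S_1=\{s_1,\dots,s_k\}\bigr\}\qquad\text{and}\qquad\xi_k=F_k-F_{k-1}.
\]
\end{definition}

\begin{theorem}\label{thm:formula}
The permutation $w$ has $r$ solitons. At each time $t\ge\sst(w)$, the $k$-th soliton from the left occupies the boxes $\xi_k+(t-1)\ell_k+1,\dots,\xi_k+t\ell_k$. Let $h_k\in[0,\ell_k]$ be the value of $h$ on the $k$-th and $(k+1)$-th solitons. Then $\sst(w)$ is the least integer $t\ge0$ such that
\begin{equation}\label{eq:formula}
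t\ge1+\frac{\xi_k-\xi_{k+1}+\ell_k+h_k}{\ell_{k+1}-\ell_k}\qquad\text{whenever }\ell_k<\ell_{k+1}.
\end{equation}
\end{theorem}

Tau function expressions for the positions of well separated solitons go back to~\cite[Section~6]{KSY07}. We derive the version we need from Theorem~\ref{thm:tau}.

\begin{example}
For $w=452361$, the rows of $Q$ are $125$, $34$, and $6$, so $y=112213$. We find
\[
\RC(Q)=\{(1,1,3),(1,2,0),(2,1,0)\},
\]
and the extra strings are $(1,3,0)$, $(2,2,0)$, $(3,1,0)$. Then $(F_0,F_1,F_2,F_3)=(0,4,7,13)$ and $(\xi_1,\xi_2,\xi_3)=(4,3,6)$. At time $3$ the solitons therefore begin in boxes $7$, $8$, and $13$, as in the introduction. Since $h_1=h_2=0$, the conditions~\eqref{eq:formula} read $t\ge3$ and $t\ge0$.
\end{example}

\subsection{Lemmas for Theorem~\ref{thm:formula}}

\begin{lemma}\label{lem:shift}
Let $N\ge n$. The rigged configuration of the lattice word $z=1^N(y_1+1)\cdots(y_n+1)$ is obtained from $\RC^+(Q)$ by replacing each string $(1,j,J)$ with $(1,j,J+N-j)$.
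\end{lemma}

\begin{proof}
First, every string of level $a$ in $\RC(Q)$ has length at most $\lambda_{a+1}$. Indeed, suppose this holds and append $b$ to $y$. The selected strings have length at most $\lambda_b$. Their new lengths are at most the new length of row $b$, which is at most the length of each row above it.

Let $\tilde p$ be the vacancy numbers of the multiset in the statement, with size $N+n$. The extra strings add $\min(j,\lambda_a)$ to $q_{a,j}$. The bound just proved gives $p_{a,\lambda_a}=\lambda_a-\lambda_{a+1}$. Hence
\[
\tilde p_{a,j}=p_{a,j}+\delta_{a,1}(N-j)\quad\text{for }j\le\lambda_{a+1},\qquad\tilde p_{a,\lambda_a}=\delta_{a,1}(N-\lambda_1).
\]
So in this multiset the extra strings are singular, and any other string is singular exactly when it is singular in $\RC(Q)$.

Now use induction on $n$, appending $b$ to $y$ and $b+1$ to $z$. At level $b$, the algorithm for $z$ selects the extra string (a new string if $\lambda_b=0$). At level $b-1$ it needs a string of length at most $\lambda_b$. This allows every string from $\RC(Q)$. It excludes the extra strings at this and all lower levels, because $\lambda_b<\lambda_{b-1}$. The algorithms for $y$ and $z$ therefore select the same strings at levels $b-1,\dots,1$. By the displayed formulas for the longer word, the new riggings are as claimed.
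\end{proof}

\begin{lemma}\label{lem:second}
In Theorem~\ref{thm:tau}, $\tau(x+1,0)-2\tau(x,0)+\tau(x-1,0)\in\{0,1\}$ for all $x\ge1$.
\end{lemma}

\begin{proof}
Number the balls in the order in which they jump. Let boxes $x,x+1$ contain $a,b$ at time $t$ and $a',b'$ at time $t+1$. We claim that
\[
\mathbf 1_{b\ne e}-\mathbf 1_{a\ne e}=\mathbf 1_{a>b}-\mathbf 1_{a'>b'}.
\]
This follows from the carrier rule. If $a=e$, or if $a<b$ are both balls, then $a'\le b'$. In the remaining cases, $a$ is a ball and either $b<a$ or $b=e$, and then $b'\le a<a'$. Summing over $t\ge0$ shows that the second difference equals the value of $\mathbf 1_{a>b}$ at time $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

Let $w^*$ be the permutation obtained by numbering the balls of $z$ in the order in which they jump. Its increasing subsequences correspond to the weakly decreasing subsequences of $y$. The RS shape of a reversed lattice word is its content~\cite[Section~5.2]{Ful97}. Applying Greene's theorem to each prefix gives $\Q(w^*)=Q$. By Theorem~\ref{thm:Q}, we may use $z$ to locate the solitons of $w$.

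Shift the box numbers by $N$, so that the balls start in boxes $1,\dots,n$. Since $N$ can be arbitrarily large, Theorem~\ref{thm:tau} and Lemma~\ref{lem:shift} give
\[
\tau(x,t)=\max_{S\subseteq\RC^+(Q)}\bigl(x\,\#S_1-(t-1)|S_1|-c(S)\bigr)\qquad\text{for all }x\in\Z .
\]
They also show that the soliton lengths are $\ell_1,\dots,\ell_r$.

Let $t$ be large. Among the sets with $\#S_1=k$, the best choice of $S_1$ is then $\{s_1,\dots,s_k\}$. Suppose the $k$-th soliton begins in box $b_k+1$ at time $t$. From time $t$ on, it covers each box to the right of $b_k$ exactly once. Therefore
\[
\sum_{k=1}^r(x-b_k)_+=\tau(x,t)=\max_{0\le k\le r}(kx-A_k),\qquad A_k=F_k+(t-1)(\ell_1+\dots+\ell_k).
\]
It follows that $b_1+\dots+b_k=\max_x(kx-\tau(x,t))\le A_k$, with equality if the term $kx-A_k$ attains the maximum for some integer $x$. We show that it always does.

If $k\in\{0,r\}$ or $b_{k+1}-b_k\ge2$, there is an integer $x$ such that $\tau(\cdot,t)$ has slope $k$ on both sides of $x$. A term attaining the maximum at this $x$ must have slope $k$. For large $t$, this covers every $k$ except those with $\ell_k=\ell_{k+1}=1$.

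Let $m$ be the number of solitons of length $1$. Delete level $1$ from $\RC^+(Q)$ and lower the other levels by one. By Lemma~\ref{lem:shift}, the result is a rigged configuration of any sufficiently large size. Let $\tau'$ be its tau function. For $0\le k\le m$, the definition of the charge gives
\[
F_k=k^2+J_1+\dots+J_k-\tau'(k,0).
\]
By Lemma~\ref{lem:second}, the sequence $F_0,\dots,F_m$ is convex. Fix $1\le k<m$ and take $x=\xi_k+t-1$. For $i\le m$ we have $ix-A_i=i\xi_k-F_i$, which is largest at $i=k$. For $i>m$ we have $ix-A_i\to-\infty$ as $t\to\infty$. So the $k$-th term attains the maximum in this case too. We conclude that $b_k=A_k-A_{k-1}=\xi_k+(t-1)\ell_k$. By Proposition~\ref{prop:steady}, this holds for all $t\ge\sst(w)$.

For any $t\ge0$, the gap between these positions of the $k$-th and $(k+1)$-th solitons is
\[
g_k(t)=\xi_{k+1}-\xi_k-\ell_k+(t-1)(\ell_{k+1}-\ell_k).
\]
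If $t\ge\sst(w)$, then $g_k(t)\ge h_k$ for all $k$, by Proposition~\ref{prop:steady}. Conversely, suppose $g_k(t)\ge h_k$ for all $k$. Placing the solitons in these positions gives a steady state, whose evolution agrees with that of $w$ at large times. BBS moves are invertible, so it is the state of $w$ at time $t$. Finally, if $\ell_k=\ell_{k+1}$ then $g_k$ is constant, so the inequality $g_k(t)\ge h_k$ holds for every $t$. The remaining inequalities are~\eqref{eq:formula}. \qed

\section{The rigged configuration of a random recording tableau}\label{sec:LLN}

From now on $w$ is uniformly random in $S_n$. In this section and the next, $m$, $p$, and $q$ refer to $\RC(\Q(w))$. Define
\[
\bar q_{a,j}=\frac j{a+j},\qquad\bar m_{a,j}=\frac{2a}{(a+j)^3-(a+j)},\qquad\bar p_{a,j}=\frac{2j}{(a+j)^3-(a+j)}.
\]
These satisfy $\bar m_{a,j}=2\bar q_{a,j}-\bar q_{a,j-1}-\bar q_{a,j+1}$ and $\bar p_{a,j}=\bar q_{a-1,j}-2\bar q_{a,j}+\bar q_{a+1,j}$ for $a,j\ge1$.

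\begin{theorem}\label{thm:LLN}
Fix $a,j\ge1$ and $x\in[0,1]$. In probability,
\[
\frac1n(q_{a,j},m_{a,j},p_{a,j})\to(\bar q_{a,j},\bar m_{a,j},\bar p_{a,j}),
\qquad
\frac1n\#\{\text{strings }(a,j,J):J\le x\,p_{a,j}\}\to x\,\bar m_{a,j}.
\]
\end{theorem}

\subsection{A moment identity}

Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. Each of them occurs as $\Q(w)$ with probability $f^\lambda/n!$. Counting riggings, an array $m$ with nonnegative vacancy numbers has probability
\begin{equation}\label{eq:law}
\frac{f^\lambda}{n!}\prod_{a,j}\binom{m_{a,j}+p_{a,j}}{m_{a,j}},
\end{equation}
where $\lambda$ is the shape determined by $m$. Given $m$, the riggings of level $a$ and length $j$ form a uniformly random multiset of $m_{a,j}$ elements of $\{0,\dots,p_{a,j}\}$.

Write $(x)_k=x(x-1)\cdots(x-k+1)$. Let $H_{d,j}=\prod_{i=0}^{d-1}(j+i)!/i!$ be the product of the hook lengths of the $d\times j$ rectangle.

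\begin{lemma}\label{lem:moments}
If $r,d,j\ge1$ and $rdj\le n$, then
\[
\E\left[\prod_{a<d}\frac{(m_{a,j})_{r(d-a)}}{(m_{a,j}+p_{a,j})_{r(d-a)}}\ \prod_{i<j}\frac{(p_{1,i})_{rd(j-i)}}{(m_{1,i}+p_{1,i})_{rd(j-i)}}\right]=H_{d,j}^{-r},
\]
where a fraction with numerator $0$ is taken to be $0$.
\end{lemma}

\begin{proof}
In Theorem~\ref{thm:fermionic}, substitute $m_{a,i}=m'_{a,i}+\delta_{i,j}\,r(d-a)_+$. The strings of level $a$ in $m$ then have total length $\sum_{b>a}\lambda_b$. We have $q_{a,i}=q'_{a,i}+r(d-a)_+\min(i,j)$ for $a\ge1$, and $q_{0,i}=q'_{0,i}+rdj$. Taking second differences in $a$ gives
\[
p_{a,i}=p'_{a,i}+\delta_{a,1}\,rd\,(j-i)_+ .
\]
So the arrays $m'$ in Theorem~\ref{thm:fermionic} correspond exactly to the arrays $m$ of shape $\lambda$ for which the product in the lemma is nonzero. That product is the ratio of $\prod\binom{m'+p'}{m'}$ to $\prod\binom{m+p}{m}$. By~\eqref{eq:law}, the expectation is therefore the image of $s_R^{\,r}s_1^{\,n-rdj}$ under the linear map $s_\lambda\mapsto f^\lambda/|\lambda|!$. This map is the exponential specialization, which is a ring homomorphism. It sends $s_1$ to $1$ and $s_R$ to $1/H_{d,j}$.
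\end{proof}

\subsection{Proof of Theorem~\ref{thm:LLN}}

We prove that $q_{a,j}/n\to\bar q_{a,j}$ for all $j$, by induction on $a$. By Theorem~\ref{thm:formula}, $q_{1,j}=D_j-\min(j,\lambda_1)$, so the case $a=1$ is~\eqref{eq:LLPS}.

Suppose the claim holds for levels $1,\dots,a$. Then $m_{b,j}/n\to\bar m_{b,j}>0$ for $b\le a$. Put $\theta_{b,j}=m_{b,j}/(m_{b,j}+p_{b,j})$, and for $0\le d\le a+1$ put
\[
Y_d=\prod_{b<d}\theta_{b,j}^{\,d-b}\ \prod_{i<j}(1-\theta_{1,i})^{d(j-i)} .
\]
The product in Lemma~\ref{lem:moments} lies in $[0,1]$. All the sums $m+p$ appearing in it tend to infinity, so it differs from $Y_d^{\,r}$ by a quantity tending to $0$ in probability. The cases $r=1,2$ now show that $Y_d\to1/H_{d,j}$ in probability. Hence
\[
\theta_{a,j}=\frac{Y_{a+1}Y_{a-1}}{Y_a^2}\longrightarrow\frac{H_{a,j}^2}{H_{a+1,j}H_{a-1,j}}=\frac a{a+j}.
\]
It follows that $p_{a,j}/n\to(j/a)\bar m_{a,j}=\bar p_{a,j}$. Since $q_{a+1,j}=p_{a,j}+2q_{a,j}-q_{a-1,j}$, this completes the induction, and the limits of $m$ and $p$ follow.

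In a uniform multiset of $m$ elements of $\{0,\dots,p\}$, the number of elements at most $xp$ has a beta-binomial law. When $m$ and $p$ are of order $n$, its mean is $xm+O(1)$ and its variance is $O(n)$. This gives the last assertion. \qed

\section{The steady-state time of a random permutation}\label{sec:time}

\begin{theorem}\label{thm:time}
In probability, $\sst(w)/n\to\kappa=\frac13\int_0^\infty(x-1)e^{-2x}E_2(x)^{-1}\,dx$.
\end{theorem}

Every subsequence of $n$'s has a further subsequence along which, almost surely, $\lambda_1/n\to0$ and all the limits of Theorem~\ref{thm:LLN} hold. (It suffices to consider rational $x$.) So in this section we fix a deterministic sequence of permutations with these properties, and we prove that $\sst(w)/n\to\kappa$ along it.

\subsection{Lemmas for Theorem~\ref{thm:time}}

For $S\subseteq\RC^+(Q)$, put
\[
u_{a,j}=\sum_{s\in S_a}\min(j,j_s)\in[0,n],\qquad u_{0,j}=0,\qquad v_{a,j}=u_{a-1,j}-2u_{a,j}+u_{a+1,j}.
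\]
For a string $s=(a,j,J)$, the definition of the charge gives
\begin{equation}\label{eq:marginal}
\begin{aligned}
c(S\cup s)-c(S)&=J+j-v_{a,j}&&\text{if }s\notin S,\\
c(S)-c(S\setminus s)&=J-j-v_{a,j}&&\text{if }s\in S.
\end{aligned}
\end{equation}
For each $k$, choose a set $S^k$ attaining the minimum $F_k$, and let $u^k$ be its array $u$.

\begin{lemma}\label{lem:sandwich}
For $1\le k<r$,
\[
u^k_{2,\ell_{k+1}}-u^k_{2,\ell_k}\ \le\ (\xi_k-\xi_{k+1})-(J_k-J_{k+1})+\ell_k+\ell_{k+1}\ \le\ u^{k+1}_{2,\ell_{k+1}}-u^{k-1}_{2,\ell_k}.
\]
\end{lemma}

\begin{proof}
We have $F_{k-1}\le c(S^k\setminus s_k)$ and $F_k\le c(S^{k-1}\cup s_k)$. By~\eqref{eq:marginal}, these say that
\[
-u^k_{2,\ell_k}\le\xi_k-J_k-2(\ell_1+\dots+\ell_k)+\ell_k\le-u^{k-1}_{2,\ell_k}.
\]
Subtract the same inequalities for $k+1$.
\end{proof}

Thus we need to understand level $2$ of the minimizers. Let $Z$ be the continuous-time Markov chain on $\Z_{\ge0}$ that jumps from $i$ to each of $i-1$ and $i+1$ at rate $i$. This is the critical binary branching process. Started from $j$, it satisfies
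\begin{equation}\label{eq:extinction}
\PP_j(Z_t=0)=\Bigl(\frac t{1+t}\Bigr)^j .
\end{equation}
Let $Z'$ be an independent copy started from $2$, and let $\zeta$ be the first time that $Z'$ equals $1$. Then $\zeta$ is almost surely finite.

\begin{lemma}\label{lem:harmonic}
Let $k=k(n)$, and suppose that $u^k_{1,j}/n\to g(j)$ for every $j\ge0$. Then $u^k_{2,j}/n\to\E_j\,g(Z_\zeta)$ for every $j$. If $g(j)=\bar q_{1,j}$ for all $j$, this limit is $\bar q_{2,j}$.
\end{lemma}

\begin{proof}
Consider any subsequence along which $u^k_{a,j}/n$ has a limit $U_{a,j}\in[0,1]$ for all $a\ge1$ and $j\ge0$. Put
\[
K_{a,j}=2U_{a,j}-U_{a,j-1}-U_{a,j+1},\qquad V_{a,j}=U_{a-1,j}-2U_{a,j}+U_{a+1,j}\quad(a\ge2).
\]
The number of strings of level $a$ and length $j$ in $S^k$ is $K_{a,j}n+o(n)$, so $0\le K_{a,j}\le\bar m_{a,j}$.

Fix $a\ge2$. By~\eqref{eq:marginal} and minimality, $S^k$ contains every string $(a,j,J)$ with $J<v_{a,j}-j$, and it contains none with $J>v_{a,j}+j$. The riggings are equidistributed by Theorem~\ref{thm:LLN}, so
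\begin{equation}\label{eq:obstacle}
\frac{K_{a,j}}{\bar m_{a,j}}=\min\Bigl(1,\frac{(V_{a,j})_+}{\bar p_{a,j}}\Bigr)\qquad(j\ge1).
\end{equation}

We claim that $0\le V_{a,j}\le\bar p_{a,j}$. The definitions give $V_{a,0}=0$ and
\[
V_{a,j+1}-2V_{a,j}+V_{a,j-1}=2K_{a,j}-K_{a-1,j}-K_{a+1,j}.
\]
Wherever $V_{a,j}<0$, we have $K_{a,j}=0$, so the right side is at most $0$. Suppose that $j$ is the first index with $V_{a,j}<0$. By induction, all later increments of $V_{a,\cdot}$ are at most $V_{a,j}-V_{a,j-1}<0$. This is impossible because $V$ is bounded. Hence $V_{a,j}\ge0$. The same argument applies to $\bar q-U$, for which $K$ and $V$ become $\bar m-K$ and $\bar p-V$. This proves the claim.

Since $\bar m_{a,j}/\bar p_{a,j}=a/j$, equation~\eqref{eq:obstacle} now becomes $aV_{a,j}=jK_{a,j}$, that is,
\begin{equation}\label{eq:harmonic}
a\,(U_{a-1,j}-2U_{a,j}+U_{a+1,j})+j\,(U_{a,j-1}-2U_{a,j}+U_{a,j+1})=0\qquad(a\ge2,\ j\ge1).
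\end{equation}
Also $U_{a,0}=0$. So $U_{Z'_t,Z_t}$, stopped at time $\zeta$, is a bounded martingale, and $U_{2,j}=\E_j\,g(Z_\zeta)$. This value does not depend on the subsequence. The last assertion holds because $\bar q$ is itself a bounded solution of~\eqref{eq:harmonic} vanishing at $j=0$.
\end{proof}

\begin{lemma}\label{lem:integral}
We have $\displaystyle\frac13+\frac13\,\E\frac{\zeta}{(1+\zeta)^2}=\kappa$. In particular, $\kappa>1/3$.
\end{lemma}

\begin{proof}
Let $\phi_j(x)$ be the Laplace transform of the extinction time of $Z$ started from $j$. By~\eqref{eq:extinction},
\[
\phi_1(x)=\int_0^\infty\frac{e^{-xt}}{(1+t)^2}\,dt=e^xE_2(x).
\]
Conditioning on the first jump gives $(2+x)\phi_1=1+\phi_2$. The strong Markov property gives $\phi_2=\phi_1\,\E e^{-x\zeta}$. Hence $\E e^{-x\zeta}=2+x-1/\phi_1(x)$. Since $\zeta/(1+\zeta)^2=\int_0^\infty(1-x)e^{-x(1+\zeta)}dx$, we obtain
\[
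\E\frac\zeta{(1+\zeta)^2}=\int_0^\infty(1-x)(2+x)e^{-x}\,dx+\int_0^\infty\frac{(x-1)e^{-x}}{\phi_1(x)}\,dx=-1+3\kappa.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:time}}

All soliton lengths are at most $\lambda_1=o(n)$. So Theorem~\ref{thm:formula} gives
\[
\sst(w)=\max_{k:\ \ell_k<\ell_{k+1}}\frac{(\xi_k-\xi_{k+1})_+}{\ell_{k+1}-\ell_k}+o(n).
\]
Let $k=k(n)$ be any indices with $\ell_k<\ell_{k+1}$. After passing to a subsequence, $\ell_k$ is either constant or tends to infinity.

First, suppose that $\ell_k=\ell$ is constant. By Theorem~\ref{thm:LLN}, $\ell_{k+1}=\ell+1$ for large $n$. The rigging $J_k$ is the largest among level $1$ strings of length $\ell$, and $J_{k+1}$ is the smallest among those of length $\ell+1$. Hence $(J_k-J_{k+1})/n\to\bar p_{1,\ell}$. Lemma~\ref{lem:harmonic} applies to each of $k-1$, $k$, and $k+1$, with the same function $g(j)=\sum_{i\le\ell}\min(i,j)\,\bar m_{1,i}$. Writing $U_{2,j}=\E_j\,g(Z_\zeta)$, Lemma~\ref{lem:sandwich} gives
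\[
\frac{\xi_k-\xi_{k+1}}n\longrightarrow\bar p_{1,\ell}+U_{2,\ell+1}-U_{2,\ell}.
\]

If $\ell=1$, then $\bar p_{1,1}=1/3$ and $g(j)=1/3$ for all $j\ge1$. By~\eqref{eq:extinction}, the limit is
\[
\frac13+\frac13\,\E\left[\frac\zeta{1+\zeta}-\Bigl(\frac\zeta{1+\zeta}\Bigr)^2\right],
\]
which equals $\kappa$ by Lemma~\ref{lem:integral}.

If $\ell\ge2$, note that $u_{2,\ell+1}-u_{2,\ell}$ counts the strings of $S_2$ that are longer than $\ell$. So the limit is at most
\[
\bar p_{1,\ell}+\bar q_{2,\ell+1}-\bar q_{2,\ell}=\frac2{(\ell+1)(\ell+2)}+\frac2{(\ell+2)(\ell+3)}\le\frac16+\frac1{10}<\kappa .
\]

Next, suppose that $\ell_k\to\infty$. Then $q_{1,\ell_k}/n\to1$, so
\[
J_k-J_{k+1}\le p_{1,\ell_k}\le2(n-q_{1,\ell_k})=o(n).
\]
The set $S^{k-1}$ omits at most $n/\ell_k=o(n)$ strings of level $1$. By Lemma~\ref{lem:harmonic}, $u^{k-1}_{2,j}/n\to j/(j+2)$ for every fixed $j$. Since $u^{k-1}_{2,j}$ increases with $j$, it follows that $u^{k-1}_{2,\ell_k}/n\to1$. As $u^{k+1}_{2,\ell_{k+1}}\le n$, Lemma~\ref{lem:sandwich} gives $(\xi_k-\xi_{k+1})_+=o(n)$.

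The index with $\ell_k=1$ and $\ell_{k+1}=2$ exists for large $n$, so the maximum is $\kappa n+o(n)$. \qed

\section{Fluctuations of the long solitons}\label{sec:TW}

Let $U_1,U_2,\dots$ be independent and uniform in $(0,1)$, and let $w$ be the relative order of $U_1,\dots,U_n$. For $m\le n$ and real $y\le y'$, let $L_{m,n}(y,y')$ be the largest size of a chain in
\[
\{(i,z):m<i\le n,\ z\in U_i+\Z,\ y<z\le y'\}.
\]
Grouping the points of a chain by the integer part of $z$, we can restate Theorem~\ref{thm:greene} as
\begin{equation}\label{eq:cylinder}
I_k=L_{0,n}(0,k).
\end{equation}
In Section~\ref{sec:CLT} we will need real values of $k$, so we allow them here.

\begin{theorem}\label{thm:TW}
Fix an integer $r\ge0$. Let $k=k(n)\ge1$ be real, with $k=o(n^{1/5})$, and put $k_i=k+i$. Then
\[
\left(\frac{L_{0,n}(0,k_i)-2\sqrt{k_in}}{(k_in)^{1/6}}\right)_{0\le i\le r}\Rightarrow(\chi_0,\dots,\chi_r).
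\]
Conversely, if this limit holds for integers $k(n)\ge1$ and some $r\ge2$, then $k=o(n^{1/5})$.
\end{theorem}

\subsection{Lemmas for Theorem~\ref{thm:TW}}

Take a Poisson process of intensity $n$ in the unit square, and extend it periodically in the vertical direction to a set $\Pi\subset[0,1]\times\R$. The strip
\[
B_c=\{(x,y):0\le x\le1,\ |y-kx-c|<1/2\}
\]
has height one, so $\Pi\cap B_c$ is a Poisson process. Complete it by an independent Poisson process outside $B_c$ to obtain a Poisson process $\Xi_{k,c}$ in the plane.

The first lemma removes the periodicity. Comparisons of this kind were used by Baik and Liu~\cite{BL16} for the exclusion process on a ring.

\begin{lemma}\label{lem:unwrap}
If $1\le k=o(n^{1/5})$, then $L_\Pi((0,0),(1,k))=L_{\Xi_{k,0}}((0,0),(1,k))$ with probability tending to $1$.
\end{lemma}

\begin{proof}
Call $y-kx$ the \emph{offset} of the point $(x,y)$. We have $k(kn)^{-1/6}\to0$. So by Theorem~\ref{thm:poisson}(2), with probability tending to $1$, all longest chains of $\Xi_{k,c}$ from $(0,c)$ to $(1,k+c)$ have offsets within $1/10$ of $c$. The same is then true of the longest chains of $\Pi\cap B_c$ between these points. This last event is periodic in $c$. Hence, with probability tending to $1$, it holds for all $c\in\frac1{10}\Z$ at once. It suffices to show that in this case every longest chain of $\Pi$ from $(0,0)$ to $(1,k)$ lies in $B_0$.

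Let $\gamma$ be the polygonal line through such a chain and its two endpoints. Suppose that its largest offset is $h\ge1/2$, attained at the point $P\in\Pi$. Choose $c\in\frac1{10}\Z$ with $c+\frac2{10}\le h<c+\frac3{10}$. Let $\gamma'$ be the polygonal line through a longest chain of $\Pi\cap B_c$ from $(0,c)$ to $(1,k+c)$.

The line $\gamma$ starts and ends below $\gamma'$, but it is above $\gamma'$ at $P$. Exchange the parts of $\gamma$ and $\gamma'$ between their last meeting before $P$ and their first meeting after $P$. The two new lines are increasing, and together they carry as many points of $\Pi$ as before. The new $\gamma'$ still lies in $B_c$. Neither line can gain points, so the new $\gamma'$ again carries a longest chain of $\Pi\cap B_c$. This chain contains $P$, whose offset exceeds $c+1/10$, a contradiction. Offsets at most $-1/2$ are excluded in the same way.
\end{proof}

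In the next lemma, $\Xi$ is a Poisson process of intensity $N$ in the plane. We write $\mu(u,v)=2\sqrt{N\alpha}$, where $\alpha$ is the area of the rectangle with corners $u$ and $v$. Stronger estimates of this type appear in~\cite{BSS14}, from which the idea of moving the endpoints outward is taken.

\begin{lemma}\label{lem:slab}
Fix $A,\eps>0$. Let $\mathcal E$ be the event that $L_\Xi(u,v)>\mu(u,v)+\eps N^{1/6}$ for some $u=(0,y)$ and $v=(\rho,\rho+y')$ with $|y|,|y'|\le AN^{-1/6}$. Then $\lim_{\rho\to0}\limsup_{N\to\infty}\PP(\mathcal E)=0$.
\end{lemma}

\begin{proof}
Cover each of the two vertical segments by $O(\rho^{-2/3})$ intervals of length $\rho^{2/3}N^{-1/6}$. Fix one interval on each side, with centers $u_0$ and $v_0$. Put $u_*=2u_0-v_0$ and $v_*=2v_0-u_0$.

For $u$ and $v$ in these intervals, the three rectangles between consecutive points of $u_*,u,v,v_*$ have width $\rho$. Their heights are $\rho+o(1)$, and they differ from their average by at most $\rho^{2/3}N^{-1/6}$. A second order expansion of the square root gives, for large $N$,
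\[
\mu(u_*,u)+\mu(u,v)+\mu(v,v_*)\ge\mu(u_*,v_*)-C\rho^{1/3}N^{1/6},
\]
where $C$ is an absolute constant.

Suppose that some pair $u,v$ in these intervals witnesses $\mathcal E$. Choose one using only the points with $0<x<\rho$. The remaining points are independent of this choice. By Theorem~\ref{thm:poisson}(1), after enlarging $C$, there is conditional probability at least $1/2$ that $L_\Xi\ge\mu-C\rho^{1/3}N^{1/6}$ for both $(u_*,u)$ and $(v,v_*)$. So the probability of such a pair is at most
\[
2\,\PP\bigl(L_\Xi(u_*,v_*)>\mu(u_*,v_*)+(\eps-3C\rho^{1/3})N^{1/6}\bigr)\longrightarrow2\,\PP\bigl(3^{1/3}\chi_0>\eps\rho^{-1/3}-3C\bigr).
\]
The right side is $o(\rho^{4/3})$ as $\rho\to0$, and there are $O(\rho^{-4/3})$ pairs of intervals.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TW}}

We first prove the limit for $L_\Pi((0,0),(1,k_i))$. By Lemma~\ref{lem:unwrap}, we may replace this variable by $Y_i=L_{\Xi_i}((0,0),(1,k_i))$, where $\Xi_i=\Xi_{k_i,0}$.

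Modulo $1$, the lines $y=k_ix$ meet only above rational numbers of denominator at most $r$. Fix a small $\delta>0$, and let $M$ be the set of points of $[0,1]$ within $2\delta$ of such a rational number. Then $M$ is a union of a bounded number of intervals, each of length between $2\delta$ and $4\delta$. The sets
\[
C_i=\{(x,y):x\in[0,1]\setminus M,\ |y-k_ix|<\delta\}
\]
are disjoint modulo vertical integer translations. Let $\widehat\Xi_i$ agree with $\Pi$ on $C_i$, and with a new independent Poisson process elsewhere. The processes $\widehat\Xi_0,\dots,\widehat\Xi_r$ are independent. By Theorem~\ref{thm:poisson}(1), the variables $\widehat Y_i=L_{\widehat\Xi_i}((0,0),(1,k_i))$ have the required joint limit, for every $\delta$. So it suffices to show that, for each $i$ and $\eps>0$,
\begin{equation}\label{eq:resample}
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\bigl(|Y_i-\widehat Y_i|>\eps N^{1/6}\bigr)=0,\qquad N=k_in .
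\end{equation}

The processes $\Xi_i$ and $\widehat\Xi_i$ agree on $C_i$ and are independent off it. They are therefore exchangeable, and we only need to bound $Y_i-\widehat Y_i$ from above. Rescale $[0,1]\times[0,k_i]$ to the unit square, and let $\gamma$ be the polygonal line through a longest chain of $\Xi_i$. By Theorem~\ref{thm:poisson}(2), we can choose $A$ so that, with probability as close to $1$ as we like, $\gamma$ stays within vertical distance $AN^{-1/6}$ of the diagonal. For large $n$, the part of $\gamma$ not above $M$ then lies in $C_i$, because $k_iN^{-1/6}\to0$.

For each interval of $M$, let $u$ and $v$ be the points of $\gamma$ above its ends. Replacing the part of the chain between $u$ and $v$ by a longest chain of $\widehat\Xi_i$ gives
\[
Y_i-\widehat Y_i\le\sum_{(u,v)}\bigl(L_{\Xi_i}(u,v)-\mu(u,v)\bigr)+\sum_{(u,v)}\bigl(\mu(u,v)-L_{\widehat\Xi_i}(u,v)\bigr).
\]
Lemma~\ref{lem:slab} bounds the first sum. Above $M$, the process $\widehat\Xi_i$ is independent of $\gamma$. So by Theorem~\ref{thm:poisson}(1), the terms of the second sum are of order $\delta^{1/3}N^{1/6}$ in probability. This proves~\eqref{eq:resample}.

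To return to exactly $n$ points, take intensities $n_\pm=n\pm n^{0.51}$. With probability tending to $1$, a set of $n$ uniform points can be coupled to lie between the two Poisson processes. Chain lengths are monotone in the point set. Replacing $n$ by $n_\pm$ changes $2\sqrt{k_in}$ by $O(k^{1/2}n^{0.01})=o((kn)^{1/6})$. The limit for $L_{0,n}$ follows.

For the converse, suppose that $k\ge cn^{1/5}$ along a subsequence, where $c>0$. The second difference of $2\sqrt{kn}$ in $k$ is $O(n^{1/2}k^{-3/2})$, which is then $O((kn)^{1/6})$. We always have
\[
I_k-2I_{k+1}+I_{k+2}=\Lambda_{k+2}-\Lambda_{k+1}\le0 .
\]
So the stated limit would force $\chi_0-2\chi_1+\chi_2$ to be bounded above, which it is not. \qed

\section{Fluctuations of the short solitons}\label{sec:CLT}

The variance in Theorem~\ref{intro:CLT} can be written as
\[
\sigma_\ell^2=\frac1{\ell+1}\int_0^1\bigl((1-x^2)^\ell-(1-x)^\ell\bigr)\,dx .
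\]
It is therefore positive, and $\sigma_\ell^2\sim\frac{\sqrt\pi}2\ell^{-3/2}$. The condition $\ell=o(n^{2/5})$ is equivalent to $\sqrt\ell=o(\sigma_\ell\sqrt n)$.

\begin{theorem}\label{thm:CLT}
If $1\le\ell=o(n^{2/5})$, then $\bigl(D_\ell-\frac{\ell}{\ell+1}n\bigr)/(\sigma_\ell\sqrt n)\Rightarrow\mathcal N(0,1)$.
\end{theorem}

\subsection{A carrier on the circle}

Put
\[
W_{m,n}(y,y')=L_{m,n}(y,y')-\ell(y'-y)\qquad\text{and}\qquad G_{m,n}(y')=\sup_{y\le y'}W_{m,n}(y,y').
\]
By~\eqref{eq:cylinder},
\begin{equation}\label{eq:legendre}
n-D_\ell=\sum_i(\Lambda_i-\ell)_+=\max_{k\in\Z_{\ge0}}(I_k-k\ell)=\max_{k\in\Z_{\ge0}}W_{0,n}(-k,0).
\end{equation}
Cutting a chain at an index $m$ with $i\le m\le n$ gives
\begin{equation}\label{eq:compose}
W_{i,n}(y,y'')=\max_{y\le y'\le y''}\bigl(W_{i,m}(y,y')+W_{m,n}(y',y'')\bigr).
\end{equation}

Place $\ell$ independent uniform particles on the circle $\R/\Z$. At step $i$, the first particle after $U_i$ moves backward to $U_i$. This is Hammersley's process~\cite{AD95} on the circle, which appears in~\cite{LLPS24} as the carrier of capacity $\ell$. Let $X_n$ be the total distance moved in $n$ steps.

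The particles and $U_1$ form $\ell+1$ uniform points. Given this set, $U_1$ is a uniformly random member, and hence so is the point that is vacated. So the set of particles is stationary.

\begin{lemma}\label{lem:carrier}
There are random variables $R_i\in[0,2\ell]$, with $\PP(R_i>2x\sqrt\ell)\le2e^{-2x^2}$ for $x>0$, such that
\[
|G_{m,n}(y)-(X_n-X_m)|\le R_m+R_n\qquad\text{for all $m\le n$ and all }y .
\]
\end{lemma}

\begin{proof}
Lift the particles to $\R$. Let $h_0$ be a right-continuous step function that jumps by $1$ at each lifted particle. Obtain $h_i$ from $h_{i-1}$ by adding $1$ on the lifts of the half-open arc traversed at step $i$. Then $h_i$ jumps at the particles present after step $i$.

Let $z$ be the largest lift of $U_i$ with $z\le y'$. We have $h_i(y')=h_{i-1}(y')+1$ exactly when $[z,y']$ contains no particle before step $i$. Equivalently,
\[
h_i(y')=\max_{y\le y'}\bigl(h_{i-1}(y)+L_{i-1,i}(y,y')\bigr).
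\]
By~\eqref{eq:compose}, the periodic functions $b_i(y)=h_i(y)-\ell y$ satisfy
\[
b_n(y')=\max_{y\le y'}\bigl(b_m(y)+W_{m,n}(y,y')\bigr),\qquad X_n-X_m=\int_0^1(b_n-b_m)\,dy .
\]
The inequality follows with $R_i=\sup b_i-\inf b_i$. On $[0,1]$, the function $(b_i(y)-b_i(0))/\ell$ is the empirical distribution function of $\ell$ uniform points minus $y$. The tail bound is therefore the Dvoretzky--Kiefer--Wolfowitz inequality.
\end{proof}

\subsection{Lemmas for Theorem~\ref{thm:CLT}}

We compute the exponential moments of $X_n$ by the Bethe ansatz. The parametric form of the answer is modeled on that of Derrida and Lebowitz~\cite{DL98} for the exclusion process.

\begin{lemma}\label{lem:bethe}
There is an absolute constant $c>0$ such that, for all $\ell\ge1$ and real $|s|\le c/\sqrt\ell$, the limit $\Psi(s)=\lim_n\frac1n\log\E e^{sX_n}$ exists and satisfies
\[
\Psi(s)=\frac s{\ell+1}+\frac{\sigma_\ell^2s^2}2+O\Bigl(\frac{|s|^3}\ell\Bigr),
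\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
If $\ell=1$, the distances moved are independent and uniform in $(0,1)$, and the statement is clear. Assume that $\ell\ge2$.

Write a state as $x_1\le\dots\le x_\ell\le x_1+1$, identify $(x_1,\dots,x_\ell)$ with $(x_2,\dots,x_\ell,x_1+1)$, and put $x_0=x_\ell-1$. The state space is compact. Define
\[
(K_sf)(x)=\sum_{i=1}^\ell\int_{x_{i-1}}^{x_i}e^{s(x_i-y)}f(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_\ell)\,dy .
\]
Then $\E e^{sX_n}$ is the mean of $K_s^n1$. So if $K_s$ has a positive continuous eigenfunction with eigenvalue $\Theta$, then $\Psi(s)=\log\Theta$.

First, we construct an eigenfunction. The tree function $T$, defined by $Te^{-T}=x$, satisfies
\[
T(x)=\sum_{k\ge1}\frac{k^{k-1}}{k!}x^k,\qquad\frac1{T(x)}=\frac1x-\sum_{k\ge0}\frac{k^k}{(k+1)!}x^k\qquad(0<|x|<1/e).
\]
For real $\beta$ with $0<|\beta|<(\ell/e)^\ell$, let $z_1,\dots,z_\ell$ be the $\ell$-th roots of $\beta$, and put $v_j=\ell\,T(z_j/\ell)$. Then $v_je^{-v_j/\ell}=z_j$. So the $v_j$ are distinct and nonzero, and $v_j^\ell e^{-v_j}=\beta$. Define
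\begin{equation}\label{eq:parametric}
s=\frac1\ell\sum_jv_j=\sum_{m\ge1}\frac{m^{m\ell-1}}{(m\ell)!}\beta^m,\qquad
\Theta=-\sum_j\frac1{v_j}=1+\sum_{m\ge1}\frac{m^{m\ell}}{(m\ell+1)!}\beta^m,
\end{equation}
and
\[
f_\beta(x)=e^{s(x_1+\dots+x_\ell)}\,\frac{\det\bigl(v_j^{\,i-1}e^{-v_jx_i}\bigr)_{i,j=1}^\ell}{\det\bigl(v_j^{\,i-1}\bigr)_{i,j=1}^\ell}.
\]
Replacing $x$ by $(x_2,\dots,x_\ell,x_1+1)$ multiplies the upper determinant by $(-1)^{\ell-1}\beta/\prod_jv_j=e^{-s}$. Hence $f_\beta$ is a function of the state. It is real, because the set of $v_j$ is closed under conjugation.

Integrating row $i$ of the upper determinant from $x_{i-1}$ to $x_i$ gives the row
\[
-v_j^{-1}\cdot v_j^{\,i-1}e^{-v_jx_i}+v_j^{\,i-2}e^{-v_jx_{i-1}} .
\]
The second term is row $i-1$ if $i\ge2$, and it is $\beta^{-1}$ times row $\ell$ if $i=1$. So it contributes nothing. Summed over $i$, the first terms multiply each monomial of the determinant by $-\sum_j1/v_j$. Thus $K_sf_\beta=\Theta f_\beta$.

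Next, we show that $f_\beta>0$. The quotient of determinants is an entire symmetric function of the $v_j$. At $v=0$ it equals $1$, because the matrix of Taylor coefficients of the functions $v^{i-1}e^{-vx_i}$ is unitriangular. So $f_\beta$ is continuous in $\beta$ on the interval $|\beta|<(\ell/e)^\ell$, with $f_0=1$. The set of $\beta$ with $f_\beta>0$ is open, and it suffices to show that it is closed.

Suppose that $f_\beta\ge0$ and $f_\beta(x)=0$. Then $K_sf_\beta(x)=0$. So $f_\beta$ vanishes at every state obtained from $x$ by moving one particle backward, at most as far as its predecessor. Such moves can gather all the particles at one point and then spread them into any state. Hence $f_\beta$ vanishes identically, which contradicts $f_\beta(0,\dots,0)=1$. Therefore $\Psi(s)=\log\Theta$.

Finally, we expand~\eqref{eq:parametric}. Put $\beta=(\ell/e)^\ell b$. Then
\[
s=\sum_{m\ge1}\alpha_mb^m,\qquad\Theta=1+\frac s{\ell+1}+\sum_{m\ge2}\frac{(m-1)\,\alpha_mb^m}{(m\ell+1)(\ell+1)},\qquad\alpha_m=\frac{(m\ell/e)^{m\ell}}{m\,(m\ell)!}.
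\]
By Stirling's formula, $\alpha_m$ is within absolute constant factors of $m^{-3/2}\ell^{-1/2}$. So $s=\alpha_1b\,(1+O(b))$ uniformly in $\ell$, and small values of $b$ cover an interval $|s|\le c/\sqrt\ell$. On this interval,
\[
\Theta=1+\frac s{\ell+1}+\frac{\alpha_2}{\alpha_1^2}\cdot\frac{s^2}{(2\ell+1)(\ell+1)}+O\Bigl(\frac{|s|^3}\ell\Bigr),\qquad\frac{\alpha_2}{\alpha_1^2}=\frac{4^\ell(\ell!)^2}{2\,(2\ell)!}.
\]
Taking logarithms finishes the proof.
\end{proof}

\begin{lemma}\label{lem:XCLT}
If $1\le\ell=o(n^{2/5})$, then $Y=\bigl(X_n-\frac n{\ell+1}\bigr)/(\sigma_\ell\sqrt n)\Rightarrow\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:compose}, $\sup_yG_{m,n}(y)$ is subadditive over consecutive blocks of steps, and $\inf_yG_{m,n}(y)$ is superadditive. For either sign of $s$, it follows that $\sup_ysG_{m,n}(y)$ is subadditive and $\inf_ysG_{m,n}(y)$ is superadditive. Apply this to $r$ independent blocks of length $n$, use Lemma~\ref{lem:carrier} with $R_i\le2\ell$, and let $r\to\infty$. For $|s|\le c/\sqrt\ell$, this gives
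\[
\E\exp\bigl(\inf_ysG_{0,n}(y)\bigr)\le e^{n\Psi(s)}\le\E\exp\bigl(\sup_ysG_{0,n}(y)\bigr).
\]

Fix $\theta\in\R$ and take $s=\theta/(\sigma_\ell\sqrt n)$. Both $|s|\sqrt\ell$ and $n|s|^3/\ell$ are $O(\ell^{5/4}/\sqrt n)=o(1)$. Put $\eta=(R_0+R_n)/(\sigma_\ell\sqrt n)$. Lemmas~\ref{lem:carrier} and~\ref{lem:bethe} give
\[
\E e^{\theta Y-|\theta|\eta}\le e^{\theta^2/2+o(1)}\le\E e^{\theta Y+|\theta|\eta}.
\]
The tail bound on $R_i$ gives $\E e^{C\eta}\to1$ for every constant $C$. The first inequality, applied with $2\theta$, and the Cauchy--Schwarz inequality show that $\E e^{\theta Y}$ is bounded for every $\theta$. A second use of Cauchy--Schwarz shows that both outer terms are $\E e^{\theta Y}+o(1)$. Hence $\E e^{\theta Y}\to e^{\theta^2/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CLT}}

Write $O_P$ and $o_P$ for orders of magnitude in probability. By~\eqref{eq:legendre},
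\[
G_{0,n}(0)-\ell\le n-D_\ell\le G_{0,n}(0).
\]
Lemma~\ref{lem:carrier} gives $G_{0,n}(0)=X_n+o_P(\sigma_\ell\sqrt n)$. If $\ell$ is bounded, Lemma~\ref{lem:XCLT} finishes the proof. Passing to subsequences, we may assume that $\ell\to\infty$, and we must improve the lower bound.

Choose $\eps=\eps(n)\to0$ so slowly that $\eps\sqrt\ell\to\infty$ and $\sqrt\ell/\eps=o(\sigma_\ell\sqrt n)$. Put $m=\lceil\eps\ell^{5/2}\rceil=o(n)$. Using only $U_{m+1},\dots,U_n$, choose $y\le0$ with $W_{m,n}(y,0)\ge G_{m,n}(0)-1$. Let $k$ be the integer for which $k'=k+y$ lies in $[m/\ell^2,\,m/\ell^2+1)$. Then $k'\sim\eps\sqrt\ell$, so $1\le k'=o(m^{1/5})$.

Given $y$, the variable $L_{0,m}(-k,y)$ has the law of $L_{0,m}(0,k')$. Theorem~\ref{thm:TW} holds along every sequence of such values $k'$, so it holds uniformly in $y$. Therefore
\begin{align*}
W_{0,m}(-k,y)&=2\sqrt{mk'}-\ell k'+O_P\bigl((mk')^{1/6}\bigr)\\
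&=\frac m\ell-\ell\Bigl(\sqrt{k'}-\frac{\sqrt m}\ell\Bigr)^2+O_P(\sqrt\ell)
=\frac m\ell+O_P\Bigl(\frac{\sqrt\ell}\eps\Bigr).
\end{align*}
By~\eqref{eq:legendre}, \eqref{eq:compose}, and Lemma~\ref{lem:carrier},
\[
n-D_\ell\ge W_{0,m}(-k,y)+W_{m,n}(y,0)\ge\frac m{\ell+1}+(X_n-X_m)-o_P(\sigma_\ell\sqrt n).
\]
By stationarity, $X_n-X_m$ has the law of $X_{n-m}$. So, by Lemma~\ref{lem:XCLT}, the variable $\bigl(n-D_\ell-\frac n{\ell+1}\bigr)/(\sigma_\ell\sqrt n)$ lies between two variables that both converge to $\mathcal N(0,1)$. It therefore has the same limit. \qed

\end{document}
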